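\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hy}{\mathcal{H}}
\newcommand{\muH}{\mu\mathcal{H}}
\newcommand{\muHat}{\mu\mathcal{H}_{@}}
\newcommand{\muML}{\mu\mathsf{ML}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\Lmin}{\mathcal{L}_{\min}}
\newcommand{\Lmax}{\mathcal{L}_{\max}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\On}{\mathcal{O}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\ptr}{\mathsf{ptr}}
\newcommand{\wf}{\mathsf{wf}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\pat}{\mathsf{pat}}
\newcommand{\Prof}{\mathsf{Prof}}
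\newcommand{\free}{\mathsf{free}}
\newcommand{\used}{\mathsf{used}}
\newcommand{\lost}{\mathsf{lost}}
\newcommand{\cnt}{\mathsf{cnt}}
\newcommand{\init}{\mathsf{in}}
\newcommand{\halt}{\mathsf{halt}}

\title{Interpolant Existence Is Undecidable\\ for the Hybrid $\mu$-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the modal $\mu$-calculus, every valid implication has a Craig interpolant. In modal logic with nominals this fails, but the existence of interpolants is decidable and their size is elementary. Jung, Ko{\l}odziejski, and Wolter asked what happens in the hybrid $\mu$-calculus, which has both fixpoints and nominals and is \textsc{ExpTime}-complete. We show that interpolant existence is undecidable for this logic and that the size of interpolants has no computable bound. This holds for a fixed fixpoint-free conclusion and premises with one nominal and one least fixpoint. It remains true over finite models and under any addition of the @-operator, the universal modality, converse, and graded modalities. The existence of definite descriptions under ontologies is undecidable as well. The proof views an interpolant as a finite colouring of well-founded worlds and ties the number of colours to the running time of a counter machine. We also show that the problem becomes decidable if one of the two formulae uses only shared nominals, or if the interpolant has to be a basic hybrid formula.
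\end{abstract}

\section{Introduction}

A \emph{Craig interpolant} for a valid implication $\varphi\to\psi$ is a formula $\theta$ that follows from $\varphi$, entails $\psi$, and mentions only the non-logical symbols common to both. Interpolants are used as invariants in verification, and as definitions and separating concepts in knowledge representation. In both areas it is natural to combine two extensions of modal logic: \emph{fixpoints}, which express reachability and termination, and \emph{nominals}, which name individual worlds.

Each extension is well understood by itself. The modal $\mu$-calculus has the Craig interpolation property (CIP), that is, all its valid implications have interpolants, and these can be computed~\cite{DH}. Modal logic with nominals, $\Hy$, lacks the CIP, but one can decide whether a given implication has an interpolant~\cite{AJMOW}. Jung, Ko{\l}odziejski, and Wolter~\cite{JKW} recently showed how to construct such an interpolant in fourfold exponential time. They asked whether interpolant existence is also decidable for the \emph{hybrid $\mu$-calculus} $\muH$, which combines the two extensions, and how interpolants could be computed there. For satisfiability the combination is harmless: it stays in \textsc{ExpTime}, even with converse and the universal modality~\cite{SV}.

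We answer their question negatively, for all the usual variants of the logic at once. Let $\Lmin$ consist of the $\muH$-formulae in negation normal form without greatest fixpoints. Let $\Lmax$ extend $\muH$ with the @-operator and with graded forward, converse, and universal modalities. Our main result concerns the fixed formula
\[
\psi \;=\; \Diamond(p\wedge b)\to\Box\bigl(\neg p\to\Box(p\to\neg b)\bigr),
\]
where $p$ is a propositional variable and $b$ is a nominal.

\begin{theorem}\label{thm:main}
From a two-counter machine $K$ one can compute a formula $\varphi_K\in\Lmin$, with one nominal and one fixpoint operator, such that $\varphi_K\to\psi$ is valid and the following hold.
\begin{enumerate}
\item If $K$ halts, then $\varphi_K\to\psi$ has a Craig interpolant in $\Lmin$.
\item If $\varphi_K\to\psi$ has a Craig interpolant $\theta\in\Lmax$, even just over finite acyclic models, then $K$ halts within $2^{|\theta|+1}$ steps.
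\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $\Lmin\subseteq\Lo\subseteq\Lmax$. Over all models and over finite models, interpolant existence for $\Lo$ is undecidable, and no computable function of the input bounds the size of smallest interpolants.
\end{corollary}

This covers $\muH$, its extension $\muHat$ with the @-operator, the calculus of Sattler and Vardi~\cite{SV}, the hybrid graded $\mu$-calculus~\cite{BLMV}, and their alternation-free fragments. Validity is decidable in these logics, so an interpolant can be found by enumeration whenever there is one. Their interpolant existence problems are therefore $\Sigma^0_1$-complete.

The standard approach to interpolant existence looks for models of $\varphi$ and $\neg\psi$ that are bisimilar in the shared signature. For our formulae such models never exist, whether or not $K$ halts. We use a different obstruction, based on two ideas.
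\begin{description}
\item[(colour)] The formula $\neg\psi$ says that two paths lead to the same world. The premise says that they lead to a well-founded world $s$ and to a descendant $d$ of $s$ which occurs below $s$ in a prescribed pattern. An interpolant has to colour worlds with finitely many colours so that $s$ and $d$ always differ in colour. With fixpoints it can do this greedily, giving $s$ the first colour that does not occur below $s$ in that pattern.
\item[(pack)] The greedy colouring works if there is a bound on the number of disjoint copies of the pattern that fit below one world. If there is no bound, then no colouring works. We design a pattern of which $N$ disjoint copies fit exactly if a certain machine with $N$ tokens has no infinite run.
\end{description}

The same construction applies to definite descriptions, one of the applications that motivate the study of interpolants with nominals~\cite{AJMOW,JKW}.

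\begin{theorem}\label{thm:descr}
Let $\muH\subseteq\Lo\subseteq\Lmax$, where $\Lo$ has no converse modalities. It is undecidable whether a nominal has a definite description in $\Lo$ over a given signature under a given $\muH$-ontology.
\end{theorem}

Finally, we show that undecidability depends on having a non-shared nominal on each side, and on the use of recursion in the interpolant.

\begin{theorem}\label{thm:dec}
For implications between $\muHat$-formulae, it is decidable
\begin{enumerate}
\item whether there is a Craig interpolant in $\muHat$, provided that one of the two formulae contains only shared nominals;
\item whether there is a Craig interpolant in $\Hy$.
\end{enumerate}
\end{theorem}

\subparagraph{Related Work.}
A survey of interpolant existence is given in~\cite{KWZ}. The problem is decidable for the guarded and two-variable fragments~\cite{JW} and for linear temporal logic~\cite{PZ}. It is undecidable for two-variable logic with two equivalence relations~\cite{WZ}, and so is the existence of counting-free interpolants in two-variable logic with counting~\cite{KTWZ}. Those two results concern fragments of first-order logic and rest on the bisimulation criterion. The existence of \emph{uniform} interpolants is undecidable already for $\Hy$~\cite{JKW}, where Craig interpolant existence is decidable. Fixpoint-free separators for $\mu$-calculus formulae without nominals are studied in~\cite{JK}.

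Our token machines are broadcast protocols with a controller. The way they simulate counter machines comes from undecidability proofs for broadcast protocols and lossy counter machines~\cite{EFM,Mayr}. A connection between separation and graph colouring was developed for automatic relations by Barcel\'o, Figueira, and Morvan, who recently proved the resulting problems undecidable~\cite{BFM1,BFM2}. The iterated construction in Lemma~\ref{lem:nocolour} is in the spirit of Zykov's graphs of large chromatic number~\cite{Zykov}.

\section{Preliminaries}

We work with a single relation symbol $R$, which belongs to every signature. Our negative results hold unchanged for languages with further relation symbols. A \emph{model} $\M$ has a set $W$ of worlds and interprets $R$ as a binary relation on $W$, each propositional variable $p$ as a set $p^\M\subseteq W$, and each nominal $a$ as a world $a^\M$. Formulae of $\Lmax$ are given by
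\begin{align*}
\varphi ::={}& \top\mid\bot\mid p\mid\neg p\mid a\mid\neg a\mid X\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\\
&\mid\dia{{\geq}n\,S}\varphi\mid[{\geq}n\,S]\varphi\mid @_a\varphi\mid\mu X.\varphi\mid\nu X.\varphi,
\end{align*}
where $n\geq1$ and $S$ is $R$, its converse $R^-$, or the universal relation $U$. The formula $\dia{{\geq}n\,S}\varphi$ says that at least $n$ $S$-successors satisfy $\varphi$, and $[{\geq}n\,S]$ is the dual modality. The formula $@_a\varphi$ says that $a^\M$ satisfies $\varphi$. The operators $\mu$ and $\nu$ denote least and greatest fixpoints. We write $\Diamond$ and $\Box$ for $\dia{{\geq}1\,R}$ and its dual, and use negation and implication as abbreviations. The \emph{size} $|\varphi|$ counts the nodes of the syntax tree.

The fragment $\muHat$ has only the modalities $\Diamond$, $\Box$, and $@_a$. Dropping $@$ gives $\muH$. From $\muH$ we obtain $\muML$ by dropping nominals, $\Lmin$ by dropping $\nu$, and $\Hy$ by dropping all fixpoints. Satisfiability in $\muHat$ is decidable~\cite{SV}.

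For a finite signature $\sigma$, let $\Lo(\sigma)$ be the set of $\Lo$-formulae over $\sigma$. An \emph{$\Lo(\sigma)$-separator} for $\varphi_1,\varphi_2$ is a formula $\theta\in\Lo(\sigma)$ with $\varphi_1\models\theta$ and $\varphi_2\models\neg\theta$. Thus the Craig interpolants for $\varphi\to\psi$ are the separators for $\varphi,\neg\psi$ over the shared signature. A \emph{$\sigma$-bisimulation} is a bisimulation for $R$ that preserves the variables and nominals in $\sigma$. Formulae of $\muH(\sigma)$ are invariant under $\sigma$-bisimulations. Formulae of $\muHat(\sigma)$ are invariant under those that relate the two interpretations of each nominal in $\sigma$.

We use the standard evaluation game, as well as the effective translation of alternating parity automata into $\muML$; see~\cite{BW}. The game for $\theta$ on $\M$ is a parity game between Eve and Adam. Its positions are pairs $(\chi,v)$ of a node of the syntax tree of $\theta$ and a world. At a node $\dia{{\geq}n\,S}\chi$, Eve chooses $n$ distinct $S$-successors and Adam chooses one of them. At the dual modality the roles are exchanged. A player who cannot move loses. Only modal nodes, including @-nodes, change the world. Eve wins from $(\theta,v)$ iff $\M,v\models\theta$.

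The \emph{$\theta$-type} of $v$ is the set of nodes $\chi$ such that Eve wins from $(\chi,v)$. There are at most $2^{|\theta|}$ types. Each type is defined by a Boolean combination of formulae from the Fischer--Ladner closure of $\theta$, and we identify it with that formula.

\begin{lemma}\label{lem:step}
Fix a formula $\theta\in\Lmax$ and a model.
\begin{enumerate}
\item If some positions of the evaluation game are made terminal and awarded to their actual winners, then no position changes its winner.
\item Let $u,v$ satisfy the same variables and nominals of $\theta$. Suppose that for $S\in\{R,R^-\}$ there is a type-preserving bijection between the $S$-successors of $u$ and those of $v$. Then $u$ and $v$ have the same type. If $\theta\in\muML$, it suffices that their $R$-successors realize the same set of types.
\end{enumerate}
\end{lemma}
\begin{proof}
A winning strategy visits only positions that its owner wins, so it remains winning in the modified game. This proves~(1). Under the assumptions of~(2), the rules of the game imply that $(\chi,u)$ and $(\chi,v)$ have the same winner for every modal node $\chi$. Make all positions at modal nodes terminal, as in~(1). The remaining games at $u$ and at $v$ never change the world and are isomorphic.
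\end{proof}

\section{Warm-Up: Separators as Colourings}\label{sec:warm}

Until Section~\ref{sec:dec}, let $\sigma=\{R,p\}$. We use $p$ to simulate several relations. For $k\geq0$, write $uR_kv$ if $v$ satisfies $p$ and there is an $R$-path from $u$ to $v$ with exactly $k$ intermediate worlds, none of which satisfies $p$. The diamonds for these relations are
\[
\dia{0}\chi=\Diamond(p\wedge\chi),\qquad \dia{k+1}\chi=\Diamond(\neg p\wedge\dia{k}\chi),
\]
and $[k]$ is the dual of $\dia{k}$. We put
\[
\ptr(\chi)=\dia{0}\top\wedge[0]\chi,\qquad \wf=\mu Z.\Box Z,\qquad \eta=\dia{0}b\wedge\dia{1}b.
\]
We read $\ptr(\chi)$ as ``this world points to $\chi$''. A world cannot point to two disjoint sets. The formula $\wf$ defines the \emph{well-founded} worlds, those from which no infinite $R$-path starts. They have ordinal ranks, which decrease along $R$. Finally, $\eta$ is equivalent to $\neg\psi$, so we are interested in separating formulae from $\eta$.

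We need one tool for constructing separators and one for ruling them out. The first says that least fixpoints can express recursion on rank, even when it is not monotone.

\begin{lemma}\label{lem:rec}
Consider equations $X_j=F_j$ for $1\leq j\leq n$. Each $F_j$ is built from $p,X_1,\dots,X_n$ using arbitrary Boolean connectives, $\Diamond$, and $\Box$, and every occurrence of an $X_i$ is in the scope of a modality. In every model, the equations have a unique solution on the well-founded worlds. Moreover, for each Boolean combination $B$ of the $X_j$ there is a formula $\widehat B\in\Lmin(\sigma)$ that agrees with the value of $B$ under this solution at all well-founded worlds of all models.
\end{lemma}
\begin{proof}
The value of $F_j$ at a world depends on the $X_i$ only at worlds of smaller rank. This gives existence and uniqueness. Now bring $F_j$ and $\neg F_j$ into negation normal form, and replace the literals $X_i$ and $\neg X_i$ by new variables $X_i^+$ and $X_i^-$. Call the results $F_j^+$ and $F_j^-$. The system $X_j^+=F_j^+$, $X_j^-=F_j^-$ is monotone. By Beki\'c's principle, each component of its least solution is defined by nested least fixpoints, hence in $\Lmin(\sigma)$. By induction on rank, $X_j^+$ agrees with $X_j$ and $X_j^-$ agrees with $\neg X_j$ on the well-founded worlds. We obtain $\widehat B$ as a positive Boolean combination of these components.
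\end{proof}

For the second tool, let $\D$ be a $\sigma$-model and $H\subseteq p^\D$. The model $\D^H$ extends $\D$ by the following worlds, none of which satisfies $p$:
\begin{itemize}
\item for each $s\in H$, a world $s'$ whose only successor is $s$;
\item for all $d,s\in H$, a world $r_{d,s}$ whose successors are $d$ and $s'$.
\end{itemize}
The only $R_0$-successor of $r_{d,s}$ is $d$, and its only $R_1$-successor is $s$. If $\D$ is finite and acyclic, then so is $\D^H$.

\begin{lemma}\label{lem:pair}
Let $\theta\in\Lmax(\sigma)$, and let $d,s\in H$ have the same $\theta$-type in $\D^H$. If $r_{d,s}$ satisfies $\varphi$ in some expansion of $\D^H$, then $\theta$ does not separate $\varphi,\eta$, even over expansions of $\D^H$.
\end{lemma}
\begin{proof}
The worlds $r_{d,s}$ and $r_{s,s}$ have no predecessors, and their successors are $d,s'$ and $s,s'$, respectively. By Lemma~\ref{lem:step}(2) they agree on $\theta$. But $r_{s,s}$ satisfies $\eta$ when $b$ is interpreted as $s$.
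\end{proof}

\begin{example}\label{ex:warm}
Let $a$ be a nominal and consider
\[
\varphi_\forall=\wf\wedge\ptr(a)\wedge[1]\ptr(a),\qquad
\varphi_\exists=\wf\wedge\ptr(a)\wedge[1]\dia{0}a.
\]
In a model of either formula, every $R_1$-successor of the current world has greater rank than its unique $R_0$-successor. Bisimulations preserve rank, so no such model is $\sigma$-bisimilar to a model of $\eta$.

For $\varphi_\forall$, two colours give a separator. Solve $X=\neg\ptr(X)$ using Lemma~\ref{lem:rec}. A well-founded world satisfying $\ptr(a)$ disagrees with $a$ on $X$. Hence $\varphi_\forall,\eta$ are separated by
\[
\wf\wedge\bigl(([0]\widehat X\wedge[1]\widehat{\neg X})\vee([0]\widehat{\neg X}\wedge[1]\widehat X)\bigr).
\]

For $\varphi_\exists$, no finite number of colours is enough. Given $\theta\in\Lmax(\sigma)$, let $N=2^{|\theta|}$. Let $\D$ consist of $p$-worlds $H=\{d_0,\dots,d_N\}$ with $d_jRd_i$ for all $i<j$. For some $i<j$, the worlds $d_i,d_j$ have the same type in $\D^H$. When $a$ denotes $d_i$, the world $r_{d_i,d_j}$ satisfies $\varphi_\exists$. By Lemma~\ref{lem:pair}, $\theta$ is not a separator. Thus the bisimulation criterion for separator existence, on which~\cite{AJMOW,JKW} rely, fails for $\muH$.\qed
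\end{example}

\section{Separators in Hybrid $\mu$-Calculi}\label{sec:main}

We construct a formula that behaves like $\varphi_\forall$ if a given machine halts, and like $\varphi_\exists$ otherwise.

\subsection{Token Machines}

\begin{definition}
A \emph{token machine} has a finite set $Q$ of states with an initial state $q_\init$, a finite set $P$ of places with an initial place $\free$, and transitions
\[
(q_k,e_k,e_k',f_k,q_k')\in Q\times P\times P\times P^P\times Q,\qquad k=1,\dots,\ell.
\]
A \emph{configuration} with $N\geq1$ tokens is a pair $(q,\kappa)$ with $q\in Q$ and $\kappa\colon\{1,\dots,N\}\to P$. Transition $k$ can \emph{select} token $i$ if $q=q_k$ and $\kappa(i)=e_k$. This \emph{step} $(k,i)$ leads to $(q_k',\kappa')$, where
\[
\kappa'(i)=e_k'\qquad\text{and}\qquad\kappa'(j)=f_k(\kappa(j))\quad\text{for }j\neq i.
\]
The \emph{initial configuration} has state $q_\init$ and all tokens in $\free$. The number $N$ is \emph{live} if an infinite run starts in the initial configuration with $N$ tokens.
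\end{definition}

Let $K$ be a deterministic two-counter machine with initial state $q_\init$ and halting state $q_\halt$. Every state other than $q_\halt$ either increments a counter, or tests a counter for zero and decrements it if it is positive. It is undecidable whether $K$ halts when started with both counters at zero.

The token machine for $K$ has the states of $K$ and the places $\free$, $\cnt_1$, $\cnt_2$, $\used$, $\lost$. Its transitions are as follows, where maps on places are the identity except as shown.
\begin{itemize}
\item If $q$ increments counter $j$ and goes to $q'$, we take $(q,\free,\cnt_j,\mathrm{id},q')$.
\item If $q$ tests counter $j$, going to $q'$ if it is zero and to $q''$ otherwise, we take
\[
(q,\free,\used,[\cnt_j\mapsto\lost],q')\quad\text{and}\quad(q,\cnt_j,\used,\mathrm{id},q'').
\]
\item The \emph{restart} transition is $(q_\halt,\free,\free,[\cnt_1,\cnt_2,\used\mapsto\free],q_\init)$.
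\end{itemize}
Every state has a transition that selects from $\free$. The next lemma follows the method of~\cite{EFM,Mayr}.

\begin{lemma}\label{lem:machine}
If $K$ halts, then some $N$ is live. If $N$ is live, then $K$ halts within $2N$ steps.
\end{lemma}
\begin{proof}
Suppose $K$ halts after $T$ steps, and let $N=T+1$. Simulate $K$, keeping the value of counter $j$ as the number of tokens in $\cnt_j$. No token is lost, and each step takes at most one token from $\free$. So the simulation reaches $q_\halt$ with a token left in $\free$, and the restart restores the initial configuration. Repeating this gives an infinite run.

Conversely, take an infinite run with $N$ tokens and divide it into \emph{rounds} by removing the restarts. Within a round no token returns to $\free$, so each token is selected at most twice: once from $\free$ and once from a counter. Hence every round has at most $2N$ steps, and there are infinitely many rounds. Tokens never leave $\lost$, so in some round no token enters it. This round begins in $q_\init$ with empty counters, takes the zero branch of a test only when the counter is empty, and ends in $q_\halt$. It is a halting computation of $K$.
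\end{proof}

\subsection{The Formula}

Take a propositional variable $x_{q,e}$ for each state $q$ and place $e$, and write $x_\init$ for $x_{q_\init,\free}$. Define
\[
\Phi_{q,e}(y,\bar x)=
\bigwedge_{k:\ q_k=q}[k]\bigl(y\vee x_{q_k',f_k(e)}\bigr)\ \wedge
\bigwedge_{k:\ q_k=q,\ e_k=e}\dia{k}\bigl(y\wedge x_{q_k',e_k'}\bigr).
\]
This formula describes the next steps from the point of view of one token, which is in place $e$ while the machine is in state $q$. An $R_k$-edge stands for a step by transition $k$, and $y$ marks the steps that select our token. By the first conjunct, the token moves according to $f_k$ in unmarked steps. By the second, whenever the token can be selected, there is a step that selects it. The formula is monotone in $y$ and $\bar x$, and these occur only under modalities.

We identify the token by the nominal $a$ and set
\begin{align*}
\alpha&=\bigwedge_{q,e}\bigl(x_{q,e}\to\Phi_{q,e}(\ptr(a),\bar x)\bigr),\\
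\varphi_K&=\ptr(a)\wedge[1]x_\init\wedge\mu Z.(\alpha\wedge\Box Z).
\end{align*}
The last conjunct holds at $w$ iff $w$ is well-founded and $\alpha$ holds at all worlds reachable from $w$, including $w$. Clearly $\varphi_K\in\Lmin$, and the signature shared by $\varphi_K$ and $\psi$ is $\sigma$.

The implication $\varphi_K\to\psi$ is valid. Indeed, suppose $w$ satisfies $\varphi_K\wedge\eta$. Then $a$ and $b$ denote the same world $s$, and $s$ satisfies $x_\init\wedge\alpha$. Some transition $k$ selects from $\free$ in state $q_\init$, so $s$ satisfies $\dia{k}\dia{0}a$. Thus $s$ lies on a cycle, contrary to well-foundedness.

\subsection{Separator Construction}

\begin{lemma}\label{lem:colour}
If some $N$ is live, then $\varphi_K,\eta$ have an $\Lmin(\sigma)$-separator.
\end{lemma}
\begin{proof}
We use the tokens $1,\dots,N$ as colours. For each $i$ take variables $\bar X^i=(X^i_{q,e})_{q,e}$, write $X^i_\init$ for $X^i_{q_\init,\free}$, and abbreviate
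\[
C_i=\neg X^i_\init\wedge\bigwedge_{j<i}X^j_\init.
\]
The $C_i$ are pairwise disjoint. Lemma~\ref{lem:rec} applies to the equations
\begin{equation}\label{eq:colour}
X^i_{q,e}=\Phi_{q,e}\bigl(\ptr(C_i),\bar X^i\bigr).
\end{equation}
Fix a model and the solution on its well-founded worlds. Informally, $X^i_\init$ says that colour $i$ is forbidden, and $C_i$ says that $i$ is the first colour that is not. We first show that the colours never run out.

\begin{claim}\label{cl:total}
Let $u$ be well-founded, and let $(q,\kappa)$ be a configuration with $N$ tokens in which an infinite run starts. Then $u\notin X^i_{q,\kappa(i)}$ for some $i$.
\end{claim}

We argue by induction on the rank of $u$, for all configurations at once. Suppose $u\in X^i_{q,\kappa(i)}$ for all $i$. Let $(k,i)$ be the first step of an infinite run from $(q,\kappa)$, and let it lead to $(q_k',\kappa')$. Then $q=q_k$ and $\kappa(i)=e_k$. By the diamond conjunct of~\eqref{eq:colour} for token $i$, there is $v$ with $uR_kv$ such that $v$ satisfies $\ptr(C_i)$ and belongs to $X^i_{q_k',e_k'}=X^i_{q_k',\kappa'(i)}$. Now let $j\neq i$. Since $C_i$ and $C_j$ are disjoint, $v$ does not satisfy $\ptr(C_j)$. By the box conjunct of~\eqref{eq:colour} for token $j$, it belongs to $X^j_{q_k',f_k(\kappa(j))}=X^j_{q_k',\kappa'(j)}$. But $v$ has smaller rank than $u$, and an infinite run starts in $(q_k',\kappa')$. This contradicts the induction hypothesis and proves the claim.

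Since $N$ is live, Claim~\ref{cl:total} applies to the initial configuration. Hence every well-founded world belongs to exactly one $C_i$. We show that
\[
\theta=\wf\wedge\bigvee_{i=1}^N\bigl([0]\widehat{C_i}\wedge[1]\widehat{\neg C_i}\bigr)
\]
is a separator. It is inconsistent with $\eta$, since otherwise $b$ would denote a well-founded world that lies both inside and outside some $C_i$.

Suppose $\M,w\models\varphi_K$. Then $w$ is well-founded, and so is its only $R_0$-successor $a^\M$. Let $i$ be the colour of $a^\M$. We claim that for all $u$ reachable from $w$ and all $q,e$,
\begin{equation}\label{eq:sound}
\M,u\models x_{q,e}\quad\text{implies}\quad u\in X^i_{q,e}.
\end{equation}
Again we use induction on rank. If $u$ satisfies $x_{q,e}$, then by $\alpha$ it satisfies $\Phi_{q,e}(\ptr(a),\bar x)$. At every $R_k$-successor of $u$, the formula $\ptr(a)$ implies $\ptr(C_i)$, and each $x_{q',e'}$ implies $X^i_{q',e'}$ by the induction hypothesis. Monotonicity of $\Phi_{q,e}$ and~\eqref{eq:colour} give $u\in X^i_{q,e}$.

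By~\eqref{eq:sound}, every $R_1$-successor of $w$ belongs to $X^i_\init$ and hence not to $C_i$. So $\M,w\models\theta$.
\end{proof}

\subsection{Separator Size: Lower Bound}

If $N$ is not live, then the tree of all runs with $N$ tokens is finite. We use this tree to forbid $N$ colours at once. The next lemma holds for arbitrary colourings, definable or not, which is why additional modalities do not help a separator.

\begin{lemma}\label{lem:nocolour}
Suppose $N$ is not live. There are a finite acyclic $\sigma$-model $\D$ and a set $H\subseteq p^\D$ with the following property. For every colouring of $H$ with at most $N$ colours, there are $d,s\in H$ of the same colour such that $r_{d,s}$ satisfies $\varphi_K$ in some expansion of $\D^H$.
\end{lemma}
\begin{proof}
The finite runs from the initial configuration with $N$ tokens, viewed as sequences of steps $(k,i)$, form a finitely branching tree without infinite branches. By K\"onig's lemma there are finitely many of them.

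Given $p$-worlds $\bar d=(d_1,\dots,d_N)$ of some model, not necessarily distinct, we extend the model by a \emph{block} $T[\bar d]$ as follows. For each run $\rho$ add a new $p$-world $u_\rho$. Whenever $\rho'$ extends $\rho$ by one step $(k,i)$, add
\begin{itemize}
\item a path from $u_\rho$ to $u_{\rho'}$ through $k$ new worlds not satisfying $p$, and
\item an edge from $u_{\rho'}$ to $d_i$.
\end{itemize}
The world of the empty run is the \emph{root} of the block. For $k\geq1$, the $R_k$-successors of $u_\rho$ are exactly the worlds of the one-step extensions of $\rho$ by transition $k$. If the last step of $\rho$ selects token $i$, then $d_i$ is the only $R_0$-successor of $u_\rho$. Adding a block gives no new successors to old worlds and creates no cycles.

Start with a single $p$-world without successors, and let $H_0$ consist of this world. For $j<N$, add a new block $T[\bar d]$ for every $\bar d\in H_j^N$, and let $H_{j+1}$ consist of $H_j$ and the roots of these blocks. Let $\D$ be the resulting model and $H=H_N$.

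Consider a colouring of $H$ with at most $N$ colours. The sets of colours used on $H_0,\dots,H_N$ are nonempty and increase with the index. Hence, for some $j<N$, the same colours are used on $H_j$ and on $H_{j+1}$. Choose $\bar d\in H_j^N$ in which all these colours occur, and let $s\in H_{j+1}$ be the root of the block $T[\bar d]$ added at that stage. Then $s$ has the colour of $d=d_i$ for some $i$.

We expand $\D^H$ by following token $i$ through this block. Interpret $a$ as $d$. Make $x_{q,e}$ true exactly at those worlds $u_\rho$ of the block for which $\rho$ ends in a configuration $(q,\kappa)$ with $\kappa(i)=e$. To see that $\alpha$ holds everywhere, take such a world $u_\rho$ and a transition $k$ with $q_k=q$.
\begin{itemize}
\item An $R_k$-successor of $u_\rho$ comes from a step $(k,i')$. If $i'=i$, it satisfies $\ptr(a)$. Otherwise the step moves token $i$ to $f_k(e)$, and the successor satisfies $x_{q_k',f_k(e)}$.
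\item If $e_k=e$, then the step $(k,i)$ is possible after $\rho$. It gives an $R_k$-successor satisfying $\ptr(a)\wedge x_{q_k',e_k'}$.
\end{itemize}
So $u_\rho$ satisfies $\Phi_{q,e}(\ptr(a),\bar x)$. Finally, $s$ satisfies $x_\init$ and all worlds of $\D^H$ are well-founded. Therefore $r_{d,s}$ satisfies $\varphi_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have seen that $\varphi_K\to\psi$ is valid. Point~(1) follows from Lemmas~\ref{lem:machine} and~\ref{lem:colour}. For~(2), let $\theta\in\Lmax(\sigma)$ separate $\varphi_K,\eta$ over finite acyclic models, and put $N=2^{|\theta|}$. Suppose $N$ is not live. Take $\D$ and $H$ from Lemma~\ref{lem:nocolour}, and colour each world of $H$ by its $\theta$-type in $\D^H$. We obtain $d,s$ to which Lemma~\ref{lem:pair} applies, a contradiction. So $N$ is live, and $K$ halts within $2N$ steps by Lemma~\ref{lem:machine}.
\end{proof}

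Corollary~\ref{cor:main} follows. Over either class of models, $\varphi_K\to\psi$ has an interpolant in $\Lo$ iff $K$ halts. A computable bound on the size of interpolants would give a computable bound on the running time of halting machines.

\section{Definite Descriptions}

An \emph{ontology} $\On$ is a finite set of formulae, and its models are those in which these formulae hold at all worlds. A \emph{definite description} of a nominal $c$ under $\On$ over a signature $\tau$ is a formula over $\tau$ that holds exactly at $c^\M$ in every model $\M$ of $\On$. For $\muH$, this is the notion of a referring expression in the description logic $\mathcal{ALCO}$ with fixpoints.

\begin{proof}[Proof of Theorem~\ref{thm:descr}]
Take new nominals $c,c'$ and a new variable $m$. Let $\tau=\sigma\cup\{m\}$ and
\[
\On_K=\{\,m\leftrightarrow(c\vee c'),\quad c\to\varphi_K,\quad c'\to\eta\,\}.
\]
If $K$ halts and $\theta$ is the separator from Lemma~\ref{lem:colour}, then $m\wedge\theta$ is a definite description of $c$.

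Conversely, let $\theta\in\Lmax(\tau)$ be a definite description of $c$ without converse modalities. Put $n=|\theta|$ and $N=2^{n2^n}$. By Lemma~\ref{lem:machine}, it suffices to show that $N$ is live. Suppose it is not, take $\D$ and $H$ from Lemma~\ref{lem:nocolour}, and let $m$ be false throughout $\D$.

Call a node of $\theta$ \emph{global} if it is a modality over $U$. For a set $G$ of global nodes, modify the evaluation game on $\D$ by making the positions at global nodes terminal, won by Eve iff the node is in $G$. Let $\tp_G(v)$ be the type of $v$ in this game. Colour $v\in H$ by the tuple $(\tp_G(v))_G$. This uses at most $N$ colours, so Lemma~\ref{lem:nocolour} gives worlds $d,s$ of equal colour and an expansion of $\D^H$ in which $r_{d,s}$ satisfies $\varphi_K$. Interpret $b$ as $s$, $c$ as $r_{d,s}$, and $c'$ as $r_{s,s}$, and make $m$ true exactly at the last two worlds. This is a model of $\On_K$.

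In this model, the winner at a global node does not depend on the world. Let $G$ be the set of global nodes won by Eve. No $R$-edge leaves $\D$, so by Lemma~\ref{lem:step}(1) the $\theta$-type of every $v\in H$ is $\tp_G(v)$. Hence $d$ and $s$ have the same type, and by Lemma~\ref{lem:step}(2) so do $r_{d,s}$ and $r_{s,s}$. These two worlds are distinct, because $\varphi_K\wedge\eta$ is unsatisfiable. So $\theta$ does not define $c$, a contradiction.
\end{proof}

\section{Decidable Cases}\label{sec:dec}

We prove Theorem~\ref{thm:dec} in terms of separators for $\varphi_1,\varphi_2\in\muHat$ over an arbitrary signature $\sigma$. Both parts use a decomposition of models at their named worlds. Such decompositions are known: compare~\cite{SV,BDK} and the syntactic version in~\cite{Tamura}. We prove the form that we need.

\subsection{Cutting at Nominals}

Fix a finite set $A$ of nominals, and call a world \emph{named} if it is $a^\M$ for some $a\in A$. The \emph{cut} $\M^-$ is obtained from $\M$ by deleting all edges into named worlds and forgetting the nominals. The deleted edges are recorded by new variables $z_a$, $a\in A$, where $z_a$ holds at $v$ iff $vRa^\M$. For $\chi\in\muML$, let $\chi^+$ result from relativizing all modalities to $\bigwedge_{a\in A}\neg a$ and then replacing $z_a$ by $\Diamond a$. Then $\M,v\models\chi^+$ iff $\M^-,v\models\chi$.

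For a pointed model $\M,w$ write $*^\M=w$. Its \emph{profile} for a formula $\gamma\in\muML$ is $\pi=({\sim},(t_c)_{c\in A\cup\{*\}})$, where $c\sim c'$ iff $c^\M=c'^\M$, and $t_c$ is the $\gamma$-type of $c^\M$ in $\M^-$. In general, a profile is any tuple of this form in which $\sim$ is an equivalence relation and $c\sim c'$ implies $t_c=t_{c'}$. The relation $\sim$ is expressed by a conjunction $\pat_\pi$ of formulae $a$, $\neg a$, $@_aa'$, and $@_a\neg a'$.

\begin{lemma}\label{lem:cut}
Given $\varphi\in\muHat$ with nominals in $A$, one can compute $\gamma\in\muML$, over the variables of $\varphi$ and the $z_a$, and a set $\Prof(\varphi)$ of profiles for $\gamma$, such that $\M,w\models\varphi$ iff the profile of $\M,w$ is in $\Prof(\varphi)$.
\end{lemma}
\begin{proof}
Divide each play of the evaluation game for $\varphi$ into \emph{stretches}. A stretch ends whenever a move by $\Diamond$, $\Box$, or $@$ arrives at a named world. Its \emph{outcome} $(\chi',a,h)$ consists of the node reached, the first nominal in a fixed order that names the world reached, and the most significant priority seen. For a node $\chi$, an element $c\in A\cup\{*\}$, and a set $O$ of outcomes, consider the following statement:
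\begin{quote}
From $(\chi,c^\M)$, Eve can ensure that either the first stretch ends with an outcome in $O$, or it comprises the whole play and she wins.
\end{quote}
Given $\sim$, the game in this statement can be played on $\M^-$. The variables $z_a$ indicate the available moves into named worlds. The nominals are false after the first modal move of the stretch, and before it their values are given by $\sim$. The most significant priority seen so far is kept in finite memory. So the statement says that an alternating parity automaton accepts $\M^-,c^\M$, and we can compute a $\muML$-formula expressing it. Let $\gamma$ be the conjunction of these formulae for all $\chi,c,O,\sim$. The profile of $\M,w$ then determines which of the statements are true.

Now consider the following finite parity game. At $(\chi,c)$, Eve chooses a set $O$ for which the statement is true. Adam chooses $(\chi',a,h)\in O$, and play continues at $(\chi',a)$ with priority $h$. Eve wins this game from $(\varphi,*)$ iff she wins the evaluation game from $(\varphi,w)$. From left to right, she concatenates her strategies for the stretches. From right to left, she fixes a positional winning strategy and always offers the set of outcomes that it permits. The finite game can be computed from the profile, and we let $\Prof(\varphi)$ consist of the profiles for which Eve wins.
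\end{proof}

\subsection{Shared Nominals on One Side}

We use the following result of D'Agostino and Hollenberg~\cite{DH}. Given $\chi\in\muML$ and a finite set $\tau$ of variables, one can compute a $\muML$-formula $\chi^\tau$ over $\tau$ that holds in exactly those pointed models that are $\tau$-bisimilar to a model of $\chi$.

\begin{proof}[Proof of Theorem~\ref{thm:dec}(1)]
By symmetry, assume that all nominals of $\varphi_1$ are in $\sigma$. Let $A$ be the set of nominals in $\sigma$, and let $\tau$ consist of the variables in $\sigma$ and the $z_a$. Define
\[
\theta=\bigvee_{\pi\in\Prof(\varphi_1)}\Bigl(\pat_\pi\wedge(t_*^\tau)^+\wedge\bigwedge_{a\in A}@_a(t_a^\tau)^+\Bigr),
\]
where the $t_c$ are the types in $\pi$. Then $\theta\in\muHat(\sigma)$ and $\varphi_1\models\theta$. We show that $\theta$ entails every $\muHat(\sigma)$-consequence of $\varphi_1$. It follows that a separator exists iff $\theta\wedge\varphi_2$ is unsatisfiable, which is decidable.

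Let $\M,w$ satisfy the disjunct for $\pi$. For each world $v$ of the form $c^\M$, choose a tree model $\N_v$ whose root $n_v$ has type $t_c$ and is $\tau$-bisimilar to $\M^-,v$. Restrict the bisimulation to the pairs reachable from $(n_v,v)$ by simultaneous steps. It then relates $n_v$ only to $v$, and all other nodes only to unnamed worlds.

Let $\N$ be the disjoint union of these trees, with $a^\N=n_{a^\M}$ and with an edge to $a^\N$ from every node satisfying $z_a$. If $a\sim a'$, then $z_a$ and $z_{a'}$ agree in $\M^-$ and hence in the trees. So $\N^-$ is the disjoint union of the trees, and $\N,n_w$ has profile $\pi$. By Lemma~\ref{lem:cut} it satisfies $\varphi_1$. The union of the chosen bisimulations is a $\sigma$-bisimulation between $\N$ and $\M$, because the edges into named worlds are determined by the $z_a$. It relates $n_w$ to $w$ and each $a^\N$ to $a^\M$. Hence $\M,w$ satisfies all $\muHat(\sigma)$-consequences of $\varphi_1$.
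\end{proof}

\subsection{Fixpoint-Free Separators}

We reduce to the following problem, which is decidable by~\cite[Theorem~1]{AJMOW}. The input is an $\Hy$-ontology $\On$, two $\Hy$-formulae $\zeta_1,\zeta_2$, and a signature $\sigma$, where several relation symbols are allowed. The question is whether some $\Hy(\sigma)$-formula separates $\zeta_1,\zeta_2$ over the models of $\On$.

\begin{proof}[Proof of Theorem~\ref{thm:dec}(2)]
We may assume that $\varphi_1,\varphi_2$ share no symbols outside $\sigma$. Fix $i\in\{1,2\}$ and apply Lemma~\ref{lem:cut} to $\varphi_i$, with $A$ the set of nominals in $\varphi_i$ or $\sigma$. Write $\nabla E$ for $\bigwedge_{\chi\in E}\Diamond\chi\wedge\Box\bigvee E$.

A \emph{rule} for a profile $\pi$ is a triple $(t,\lambda,E)$. Here $t$ is a type, $E$ is a set of types, and $\lambda$ is a conjunction of literals deciding all variables of $\varphi_i$ and $\sigma$ and all $z_a$. We require that $t\wedge\lambda\wedge\nabla E$ holds at some world, the \emph{witness} of the rule, in the cut of a model whose nominals coincide as prescribed by $\pi$. The rules can be computed by satisfiability tests in $\muHat$.

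For each $\pi\in\Prof(\varphi_i)$ and each type $t$, take a new variable $y_{\pi,t}$, using different variables for $i=1$ and $i=2$. Let $\On_i$ consist of the formulae
\[
y_{\pi,t}\to\bigvee_{(t,\lambda,E)\text{ a rule for }\pi}\bigl(\lambda\wedge\nabla\{y_{\pi,t'}\mid t'\in E\}\bigr)^+,
\]
and put
\[
\zeta_i=\bigvee_{\pi\in\Prof(\varphi_i)}\Bigl(\pat_\pi\wedge y_{\pi,t_*}\wedge\bigwedge_{a\in A}@_ay_{\pi,t_a}\Bigr).
\]
We claim that $\theta\in\Hy(\sigma)$ follows from $\varphi_i$ iff it follows from $\zeta_i$ over the models of $\On_1\cup\On_2$. This suffices. Indeed, $@$ occurs in $\zeta_i$ only positively and outside all modalities. So we can replace $@_a\chi$ by $\dia{S_i}(a\wedge\chi)$, for a new relation symbol $S_i$, without changing the consequences over $\sigma$.

Every model of $\varphi_i$ expands to a model of $\zeta_i$ and $\On_1\cup\On_2$. For its own profile $\pi$, let $y_{\pi,t}$ hold at the worlds of type $t$ in the cut, and make all other new variables false. This proves the claim from right to left.

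Conversely, let $\varphi_i\models\theta$, where $\theta$ has modal depth $n$. Let $\M$ be a model of $\On_i$ in which $w$ satisfies the disjunct of $\zeta_i$ for $\pi$. Whenever $v$ satisfies $y_{\pi,t}$, fix a rule $(t,\lambda,E)$ whose disjunct holds at $v$. We build a model $\N$ starting from the worlds
\begin{itemize}
\item $(c^\M,t_c,0)$ for $c\in A\cup\{*\}$, and
\item $(v,t,j)$ for $1\leq j\leq n$ and unnamed $v$ satisfying $y_{\pi,t}$.
\end{itemize}
Set $a^\N=(a^\M,t_a,0)$. The world $(v,t,j)$ satisfies the same variables as $v$, and it has an edge to $a^\N$ iff $vRa^\M$. Let $(t,\lambda,E)$ be the rule fixed for $v,t$. If $j<n$, add edges from $(v,t,j)$ to all worlds $(v',t',j+1)$ with $vRv'$ and $t'\in E$. If $j=n$, make $(v,t,j)$ the root of a copy of the unravelling of the witness of the rule, taken in its cut. Give every node of this copy that satisfies $z_a$ an edge to $a^\N$.

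In $\N^-$, each $(v,t,j)$ has type $t$. For $j=n$, this holds because it is bisimilar to the witness. For $j<n$, by downward induction its successors realize exactly the types in $E$. It also satisfies $\lambda$, so it has the type of the witness by Lemma~\ref{lem:step}(2), applied in the disjoint union of the two cuts. Hence $\N,(w,t_*,0)$ has profile $\pi$, and it satisfies $\varphi_i$ and $\theta$.

For $j<n$, the first components of the successors of $(v,t,j)$ in $\N$ are exactly the successors of $v$ in $\M$, and their third components are at most $j+1$. By induction on $h$, the worlds $(v,t,j)$ and $v$ therefore agree on all $\Hy(\sigma)$-formulae of modal depth $h$ whenever $j+h\leq n$. Thus $\M,w\models\theta$.
\end{proof}

\section{Discussion}

Interpolant existence is decidable for modal logic with fixpoints and for modal logic with nominals, but not for their combination. For $\muHat$ the threshold is exact in the number of non-shared nominals: the problem is decidable if one side has none, and undecidable if each side may have one. We close with two directions that our results do not settle.

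\subparagraph*{Restricting the Interpolant.}
The only fixpoint in $\varphi_K$ is a universal until, so the input needs very little recursion. The separator, in contrast, solves a system of equations whose size depends on the running time of $K$. Our reduction says nothing about interpolant languages that have some recursion but cannot express such systems. We have also not determined the complexity of the two problems in Theorem~\ref{thm:dec}.

\subparagraph*{Definite Descriptions with Converse.}
Theorem~\ref{thm:main} allows converse modalities, while Theorem~\ref{thm:descr} does not. In the proof of the latter, the two candidate worlds are marked after the colouring has been chosen, and a converse modality could see this mark from $d$ and $s$. Covering converse would require a different ontology.

\end{document}
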